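# Extremal Betti numbers and a single change of sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog, Sharifan and Varbaro characterized the possible extremal Betti numbers of a homogeneous ideal. We give a short proof that uses neither Macaulay's theorem nor Murai's theorem on ideals with linear resolution. It rests on one lemma, proved by deleting the last letter of a word. We also correct the numerical condition, which as printed is necessary but not sufficient for three corners.

## 1. The theorem and what is new

Let $S=K[x_0,\dots,x_{n-1}]$. A *corner* of a table is a nonzero entry, in position $(i,j)$, such that every other entry $(i',j')$ with $i'\ge i$ and $j'\ge j$ is zero. The *extremal Betti numbers* of a homogeneous ideal $I$ are the corners of the table $(\beta_{i,i+j}(I))$.

Fix integers $0<i_1<\dots<i_k<n$ and $j_1>\dots>j_k>0$, and positive integers $b_1,\dots,b_k$. We say that $I$ *realizes the data* if its extremal Betti numbers are exactly $\beta_{i_p,i_p+j_p}(I)=b_p$ for $p=1,\dots,k$.

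A set of monomials, or a monomial ideal, is *strongly stable* if it is closed under replacing a factor $x_t$ of a monomial by $x_s$ with $s<t$. An *$(\mathbf i,\mathbf j)$-lex ideal* is a sum $(L_1)+\dots+(L_k)$, where $L_p$ is an initial lexsegment of degree $j_p$ in $x_0,\dots,x_{i_p}$.

The $i$th Macaulay representation of $c$ is the greedy expansion $c=\sum_{s=1}^i\binom{a_s}{s}$ with $a_i>\dots>a_1\ge0$. As in [HSV], put
$$c^{\langle i,r\rangle}=\sum_{s=1}^i\binom{a_s+r}{s+r},$$
where a binomial coefficient with a negative entry is $0$. Let $T$ replace a vector by its vector of partial sums, and let $\mathbb S_q(v)$ be the last entry of $T^qv$. For $p<k$ put
$$\Phi_p(c)=\mathbb S_{j_p-j_{p+1}}\Big(\big(c^{\langle i_{p+1},\,t-i_{p+1}\rangle}\big)_{t=0,\dots,i_p}\Big).$$
Finally, set
$$M_p=\binom{i_p+j_p-1}{i_p},\qquad c_k=b_k,\qquad c_p=b_p+\Phi_p(c_{p+1})\quad(p<k).$$

**Theorem** ([HSV, Theorem 3.7], corrected). *If $K$ has characteristic $0$, the following are equivalent.*

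- (i) *Some homogeneous ideal realizes the data.*
- (ii) *Some strongly stable ideal realizes the data.*
- (iii) *$c_p\le M_p$ for $p=1,\dots,k$.*
- (iv) *Some $(\mathbf i,\mathbf j)$-lex ideal realizes the data.*

**The correction.** In the arXiv text of [HSV], condition (iii) reads
$$b_k\le M_k\quad\text{and}\quad b_p+\Phi_p(b_{p+1})\le M_p\ \text{ for all }p<k.\tag{$*$}$$
For $k\le2$ this is our (iii). In Section 4 we show that $(*)$ is always necessary, but is not sufficient for $k=3$. Iterating the construction in [HSV] produces the cumulative numbers $c_p$, so the corrected theorem should still be credited to that paper.

**Previous proofs.** The proof in [HSV] is the simplest I know of. After the standard reduction to strongly stable ideals, it uses:

1. Murai's theorem [M, Proposition 3.8], which describes by Macaulay's $O$-sequences the generator counts of strongly stable ideals generated in one degree;
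2. the strong stability of certain "piecewise lexsegments", extracted from Murai's proof;
3. a minimality property of certain lexsegments [HSV, Lemma 3.2];
4. an inversion formula for iterated Macaulay operators [HSV, Lemma 3.3].

Crupi and Utano [CU] and Crupi [C] treat the problem through lexicographic shadows of explicit sets of monomials, with conditions of a different kind. The $t$-spread analogue is studied in [AFC]. Caviglia and Sbarra [CS] showed that the reduction to strongly stable ideals works in every characteristic.

**What is new.** All four ingredients are eliminated. In their place are Lemma 1, a short induction on the degree, and Lemma 2, a direct count. No growth theorem for Hilbert functions is assumed. The extremal ideals and the formula in Lemma 2 are those of [HSV], but no result of that paper is used.

Sections 2 and 3 contain the whole proof. They quote only the two standard facts that [HSV] also uses to pass from Betti numbers to monomials. An optional appendix removes even these, together with the hypothesis on $K$.

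## 2. Two lemmas on words

Write each monomial as a word with weakly increasing indices. List the words of degree $d$ in $x_0,\dots,x_r$ in dictionary order, and call an initial part of this list an *$r$-segment*. These are the initial lexsegments, and they are strongly stable.

For a set $A$ of words, let $m_t(A)$ be the number that end in $x_t$, and put $m(A)=(m_0(A),m_1(A),\dots)$. Thus $(Tm(A))_t$ counts the words of $A$ that use only $x_0,\dots,x_t$. Altogether, $\binom{t+d-1}{t}$ words of degree $d$ end in $x_t$.

**Lemma 1** (one change of sign). *Let $A$ be a strongly stable set and $L$ an $r$-segment, both of degree $d\ge1$. If $m_i(A)>m_i(L)$ for some $i\le r$, then $m_t(A)\ge m_t(L)$ for all $t\le i$.*

*Proof.* Discard all words that involve a variable after $x_i$. If $d=1$, then $x_i\in A$, so $A=\{x_0,\dots,x_i\}$ and we are done.

Let $d>1$. The set $B=\{v: vx_i\in A\}$ is strongly stable. Let $P$ be the set obtained from $L$ by deleting the last letter of each word. If a word $v'$ of degree $d-1$ precedes some $v\in P$, then $v'x_i$ precedes every word with prefix $v$, so $v'x_i\in L$. Hence $P$ is an $i$-segment, and
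$$|P|\le m_i(L)+1\le m_i(A)=|B|.$$

By induction, no negative entry of $m(B)-m(P)$ comes before a positive one. The entries have sum $|B|-|P|\ge0$, so all their partial sums are nonnegative. Therefore, for $t\le i$,
$$m_t(L)\le (Tm(P))_t\le (Tm(B))_t\le m_t(A).$$
The first inequality comes from deleting a final $x_t$. The last holds because $vx_i\in A$ implies $vx_t\in A$. ∎

The inequality between partial sums obtained along the way is classical; see [HH, §6.3] and [G]. Stating the lemma as a rule about signs is what lets the induction close in one step. The passage from $A$ to $B$ is in the spirit of Frankl's proof of the Kruskal–Katona theorem [F].

For $i,d\ge1$ and $1\le c\le\binom{i+d-1}{i}$, let $U(i,c,d)$ be the shortest $i$-segment of degree $d$ with $m_i=c$. Its last word ends in $x_i$.

**Lemma 2.** *For $0\le t\le i$ we have $m_t(U(i,c,d))=c^{\langle i,t-i\rangle}$.*

*Proof.* We use induction on $i$. Split off the first term of the Macaulay representation:
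$$c=\binom{e+i}{i}+c',\qquad 0\le e\le d-1,\qquad 0\le c'<\binom{e+i}{i-1}.$$
The list of words begins with the multiples of $x_0^{d-1-e}$. Exactly $\binom{e+t}{t}$ of these end in $x_t$, and the last one ends in $x_i$. If $c'=0$, they form $U(i,c,d)$ and the formula holds.

Otherwise $i\ge2$ and $e\le d-2$. The list continues with $x_0^{d-2-e}$ times the words of degree $e+2$ in $x_1,\dots,x_i$. So the rest of $U(i,c,d)$ is $x_0^{d-2-e}U'$, where $U'$ is $U(i-1,c',e+2)$ with all indices raised by one. By induction $m_t(U')=(c')^{\langle i-1,t-i\rangle}$ for $t\ge1$, and both sides vanish for $t=0$. Thus
$$m_t(U(i,c,d))=\binom{e+t}{t}+(c')^{\langle i-1,t-i\rangle}=c^{\langle i,t-i\rangle}.\qquad ∎$$

In particular, for $1\le c\le M_{p+1}$,
$$\Phi_p(c)=\big(T^{\,j_p-j_{p+1}}\,m(U(i_{p+1},c,j_{p+1}))\big)_{i_p}.\tag{1}$$

## 3. Proof of the theorem

For a proper strongly stable ideal $I$, let $I_d$ be its set of monomials of degree $d$. Let $g_{t,d}$ be the number of its minimal generators of degree $d$ that end in $x_t$. We quote two facts.

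**(A)** In characteristic $0$, the reverse lexicographic generic initial ideal of a homogeneous ideal is strongly stable [E, Theorems 15.20 and 15.23]. It has the same extremal Betti numbers as the ideal, in position and value [BCP, Theorem 1.6].

**(B)** For $I$ strongly stable, $\beta_{i,i+j}(I)=\sum_{t\ge i}\binom ti g_{t,j}$ [EK]. Hence the tables $(\beta_{i,i+j})$ and $(g_{i,j})$ have the same corners, in position and value.

By strong stability, a word of $I$ fails to be a minimal generator exactly when deleting its last letter leaves a word of $I$. This gives
$$m_t(I_d)=(Tm(I_{d-1}))_t+g_{t,d}.\tag{2}$$
It also shows that a word lies in the ideal generated by a segment exactly when it has a prefix in that segment.

Fact (A) gives (i)⇒(ii), and (iv)⇒(i) is trivial.

**(ii)⇒(iii).** Let $I$ be strongly stable and realize the data, and put $h_p=m_{i_p}(I_{j_p})$. By (B) we have $g_{i_p,j_p}=b_p$, so $b_p\le h_p\le M_p$. We claim that for $p<k$,
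$$1\le c\le h_{p+1}\quad\Longrightarrow\quad b_p+\Phi_p(c)\le h_p.\tag{3}$$

Let $U=U(i_{p+1},c,j_{p+1})$. Apply Lemma 1, with $i=i_{p+1}$, to $I_{j_{p+1}}$ and to $U$ with its last word removed. The removed word ends in $x_{i_{p+1}}$, so
$$m_t(I_{j_{p+1}})\ge m_t(U)\qquad\text{for all }t\le i_p.$$
Taking partial sums preserves these inequalities. By (2) and (1),
$$h_p\ \ge\ g_{i_p,j_p}+\big(T^{\,j_p-j_{p+1}}m(U)\big)_{i_p}=b_p+\Phi_p(c),$$
which proves (3). Starting from $c_k=b_k\le h_k$, we obtain $c_p\le h_p\le M_p$ for every $p$.

**(iii)⇒(iv).** By (iii), the segments $U_p=U(i_p,c_p,j_p)$ exist. The ideal $I=(U_1)+\dots+(U_k)$ is $(\mathbf i,\mathbf j)$-lex and strongly stable.

Put $W_k=\emptyset$. For $p<k$, let $W_p$ be the set of words of degree $j_p$ in $x_0,\dots,x_{i_p}$ that have a prefix in $U_{p+1}$. It is an $i_p$-segment, because earlier words have earlier or equal prefixes. Applying (2) to the ideal $(U_{p+1})$ and using (1), we get
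$$m_{i_p}(W_p)=\Phi_p(c_{p+1})=c_p-b_p<m_{i_p}(U_p).$$
Since $W_p$ and $U_p$ are initial parts of the same list, $W_p\subset U_p$.

By these inclusions, a word of $U_p$ with a prefix in some $U_r$, $r>p$, has prefixes in each of $U_r,U_{r-1},\dots,U_{p+1}$, and so lies in $W_p$. Hence the minimal generators of $I$ are the words of the sets $U_p\setminus W_p$. Those of degree $j_p$ use only $x_0,\dots,x_{i_p}$, and exactly $b_p$ of them end in $x_{i_p}$. By (B), $I$ realizes the data. ∎

The proof of necessity did not use the absence of other corners. So the theorem also holds if further extremal Betti numbers are allowed.

## 4. The printed condition

Taking $c=b_{p+1}$ in (3) shows that $(*)$ is necessary for every $k$. To see that it is not sufficient, take $n\ge4$ and
$$\mathbf i=(1,2,3),\qquad \mathbf j=(4,3,2),\qquad b_1=b_2=b_3=1.$$
Here $(M_1,M_2,M_3)=(4,6,4)$. Also $\Phi_1(1)=\mathbb S_1(1,1)=2$ and $\Phi_2(1)=\mathbb S_1(1,1,1)=3$. So $(*)$ holds.

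Suppose an ideal had these extremal Betti numbers. By (A) and (B), some strongly stable ideal $I$ would have minimal generators of degrees $2,3,4$ ending in $x_3,x_2,x_1$ respectively. The first forces $x_0^2,\,x_0x_1,\,x_0x_2\in I$. The second is then not divisible by $x_0$, which forces $x_1^3\in I$. Now $I\supseteq(x_0,x_1)^3$, so the third cannot exist.

Condition (iii) detects this: $c_3=1$, $c_2=4$, and $c_1=1+\mathbb S_1(1,3)=5>M_1$.

## Appendix. Doing without (A) and (B)

Nothing here is needed above. We show that the same argument proves the theorem over any field, without generic initial ideals or the Eliahou–Kervaire formula.

For a graded subspace $V\subseteq S$, let $V|_t$ be its image in $K[x_0,\dots,x_t]$ when the later variables are set to zero. For $V\subseteq S_d$ with $d\ge1$, and for a proper homogeneous ideal $I$, define
$$m_t(V)=\dim V|_t-\dim V|_{t-1}=\dim(V|_t:x_t),\qquad g_{t,d}=\dim\big((I|_t:x_t)/I|_t\big)_{d-1}.$$
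Here $V|_{-1}=0$, and colons are taken in $K[x_0,\dots,x_t]$. For strongly stable ideals these are the numbers used above. With $I_d$ the degree $d$ component, (2) now holds by definition.

The next lemma replaces (B). It is due to Aramova and Herzog [AH], and we include a proof.

**Lemma 3.** *If only finitely many $g_{t,d}$ are nonzero, then $(g_{i,j})$ and $(\beta_{i,i+j}(I))$ have the same corners, in position and value.*

*Proof.* We use induction on $n$, the case $n=0$ being empty. Put $R=S/I$, $y=x_{n-1}$ and $N=(0:_Ry)$. Let $e\ge0$ be least with $N_{\ge e}=0$.

In row $j$, the last columns of the two tables contain $\dim N_{j-1}$ and $\dim(\operatorname{soc}R)_{j-1}$. The socle lies in $N$ and contains its top component. So both columns vanish for $j>e$. If $e>0$, each table has just one corner in the rows $j\le e$, at $(n-1,e)$, with value $\dim N_{e-1}$.

With $\mathbf x'=x_0,\dots,x_{n-2}$, Koszul homology gives the exact sequence
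$$H_i(\mathbf x';N)_{i+j-1}\to H_{i+1}(\mathbf x',y;R)_{i+j}\to H_{i+1}(\mathbf x';R/yR)_{i+j}\to H_{i-1}(\mathbf x';N)_{i+j-1}.$$
The outer terms vanish for $j>e$. In these rows, therefore, both tables agree with those of $I|_{n-2}$, and induction applies. ∎

Thus (iii)⇒(iv)⇒(ii)⇒(i) holds over any field. For (i)⇒(iii) we may assume $K$ algebraically closed, since field extension preserves Betti numbers.

For $V\subseteq S_d$, let $\rho_t(V)$ be the largest dimension of the restriction of $V$ to a $(t+1)$-dimensional subspace of $K^n$. The subspaces attaining it form a dense open set. Put $\mu_t(V)=\rho_t(V)-\rho_{t-1}(V)$; this is the value of $m_t(V)$ in general coordinates. The next proof borrows Green's idea of exchanging general linear forms [G].

**Lemma 4.** *Lemma 1 holds with $\mu(V)$ in place of $m(A)$, for every subspace $V\subseteq S_d$.*

*Proof.* For $d=1$ we have $\mu(V)=(1,\dots,1,0,\dots,0)$, and the claim is clear. For $d>1$, the induction in Lemma 1 needs only a space $B\subseteq K[x_0,\dots,x_i]_{d-1}$ with
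$$\dim B=\mu_i(V)\qquad\text{and}\qquad (T\mu(B))_t=\rho_t(B)\le\mu_t(V)\quad(t\le i).$$
Take general coordinates and $B=(V|_i:x_i)$, which has the required dimension.

Let $E_t$ be the subspace where the variables after $x_t$ vanish, and let $F$ be a general $(t+1)$-dimensional subspace of $E_i$. Then $F'=F\cap E_{i-1}$ is a general $t$-dimensional subspace of $E_{i-1}$. It attains $\rho_{t-1}(V)$, because $E_{t-1}\subseteq E_{i-1}$ does. The kernel of the surjection $V|_F\to V|_{F'}$ contains $(x_iB)|_F$, which has dimension $\rho_t(B)$. Hence $\rho_t(V)\ge\rho_{t-1}(V)+\rho_t(B)$. ∎

Now let $I$ realize the data, and choose the coordinates $x_{n-1},\dots,x_0$ in turn, each general. Then $m(I_{j_p})=\mu(I_{j_p})$ for all $p$. Each $x_t$ avoids the non-maximal associated primes of $I|_t$, so only finitely many $g_{t,d}$ are nonzero. The proof of (ii)⇒(iii) now applies to $I$ itself, with Lemmas 3 and 4 in place of (B) and Lemma 1.
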